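\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Arithmetic matroids, local activities and double counting]
{Arithmetic matroids, local activities\\ and double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the combinatorial
interpretation of the arithmetic Tutte polynomial found by D'Adderio and
Moci. One counting identity yields both the existence of their
equidistributed matching and their generalization of Crapo's formula.
The proof uses neither deletion-contraction nor the divisibility axioms.
\end{abstract}

\maketitle

\section*{Introduction}

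How many times should a sublist be counted?

For the Tutte polynomial of a matroid on a list $X$, the answer is once.
If $X$ lies in a lattice, it is natural to count $A\subseteq X$ with a
\emph{multiplicity} $m(A)$, the index of the group generated by $A$ in
its saturation. This led Moci \cite{Mo} to the \emph{arithmetic Tutte
polynomial}
$$
M_X(x,y):=\sum_{A\subseteq X}m(A)(x-1)^{rk(X)-rk(A)}(y-1)^{|A|-rk(A)},
$$
which carries enumerative information on toric arrangements and zonotopes.

In \cite{DM}, D'Adderio and Moci abstracted the properties of $m$ into the
notion of an \emph{arithmetic matroid}. Their main theorem extends Crapo's
formula \cite{Cr}. To a basis $B$ they attach two lists of length $m(B)$,
one from the matroid and one from its dual. They show that the two lists
admit an \emph{equidistributed} matching, and that $M_X(x,y)$ enumerates
the matched pairs by \emph{local activities}. The matching is built by
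divisibility arguments for matroids made of loops and coloops
(\emph{molecules}), and then carried to the general case. The formula is
proved by checking three deletion-contraction recurrences on each of its
two sides.

The simplest earlier argument known to us, and the closest to ours, is due
to Br\"and\'en and Moci \cite[Section 4]{BM}. They quote from
\cite{Cr}, \cite{Bj} the partition of the power set of $X$ into intervals
indexed by the bases. Then they expand the contribution of each interval
in alternating sums of multiplicities, they factor this expansion, and
they identify the two factors with generating functions of local
activities, by a computation left to the reader. The outcome
\cite[Theorem 4.8]{BM} is the polynomial identity, in a form that does not
mention the matching. Backman and Lenz \cite{BL} gave a further proof of
the positivity of the coefficients, which does not recover the
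interpretation.

Here we prove the whole theorem (\textbf{Theorem \ref{thm:main}}),
including the existence of the matching, by double counting. Each matched
pair determines an interval of sublists, and \emph{every sublist $A$ lies
in exactly $m(A)$ of these intervals}. The reason is that, for a suitable
basis $B$, the number of such intervals is
$$
m(B)\cdot\frac{m(A\cup B)}{m(B)}\cdot\frac{m(A\cap B)}{m(B)},
$$
and this is $m(A)$ by one of the axioms. This count
(\textbf{Lemma \ref{lem:count}}) replaces the expansion, the factorization
and the identification of \cite{BM}. It also shows that the matching
exists, so it replaces the construction of \cite{DM} as well.

The idea of using Crapo's partition, and of applying the multiplicative
axiom inside its intervals, comes from \cite{BM}. We do not quote the
partition: we prove it, together with the rank formula that we need, from
a single basis exchange. For this we borrow from Dawson \cite{Da} (see
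also \cite{LV}) the idea of minimizing a symmetric difference.

\bigskip

The first section fixes the notation. The second one states the theorem
and illustrates it with an example. The proof occupies the third section,
and the last one records which axioms have been used.

\section{Arithmetic matroids: definitions and notation}

\subsection{Matroids and activities}

Copies of the same element in a list are always regarded as distinct. Let
$\mathfrak{M}$ be a matroid on a finite list $X$ of \emph{vectors}, with
rank function $rk$. We fix an arbitrary total order on $X$, and we use it
to identify $X$ with $\{1,\dots,n\}$. We write $A^c$ for $X\setminus A$,
$A\triangle B$ for the symmetric difference, and $[R,S]$ for the interval
$\{C\mid R\subseteq C\subseteq S\}$. A vector $v$ is \emph{dependent} on
$A$ if $rk(A\cup\{v\})=rk(A)$.

We need only the following standard facts (see \cite{Ox}).
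\begin{itemize}
\item All bases have $rk(X)$ elements, and an independent sublist can be
completed to a basis with vectors taken from any given basis.
\item A vector dependent on $A$ is dependent on every sublist containing
$A$.
\item The complements of the bases of $\mathfrak{M}$ are the bases of a
matroid, the \emph{dual} $\mathfrak{M}^*$.
\end{itemize}

Let $B$ be a basis. A vector $v\notin B$ is \emph{externally active} on
$B$ if it is dependent on $\{b\in B\mid b>v\}$. A vector $v\in B$ is
\emph{internally active} on $B$ if it is externally active on the basis
$B^c$ of $\mathfrak{M}^*$. In both cases we say that $v$ is \emph{active}
on $B$. We denote by $E(B)$ and $I(B)$ the sets of externally and of
internally active vectors.

\subsection{Multiplicity functions}

Let $m$ assign a positive integer to each sublist of $X$, and set
$m^*(A):=m(A^c)$. The pair $(\mathfrak{M},m)$ is an \emph{arithmetic
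matroid} \cite[Section 1.3]{DM} when the following axioms hold.
\begin{enumerate}
\item $m(A\cup\{v\})$ divides $m(A)$ whenever $v$ is dependent on $A$.
\item $m(A)$ divides $m(A\cup\{v\})$ whenever $v$ is not dependent on $A$.
\item If $R,F,T$ are pairwise disjoint and $rk(C)=rk(R)+|C\cap F|$ for
every $C\in[R,R\cup F\cup T]$, then
$$
m(R)\,m(R\cup F\cup T)=m(R\cup F)\,m(R\cup T).
$$
\item $\sum_{C\in[R,S]}(-1)^{|C|-|R|}m(C)\geq 0$ whenever $R\subseteq S$
have the same rank.
\item Axiom (4) holds also for $(\mathfrak{M}^*,m^*)$.
\end{enumerate}
The polynomial $M_X(x,y)$ is defined as in the Introduction.

\section{The combinatorial interpretation}

The constructions of this section are those of \cite[Sections 5--7]{DM}.

\subsection{Lists and local activities}

For $T\subseteq X$ of maximal rank, the integer
$$
\mu(T):=\sum_{C\supseteq T}(-1)^{|C|-|T|}m(C)
$$
is nonnegative by axiom (4). Let $L_X$ be the list made of $\mu(T)$ copies
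of each such $T$. If $S$ has maximal rank, then
$\sum_{T\supseteq S}\mu(T)=m(S)$, because
$\sum_{T\in[S,C]}(-1)^{|C|-|T|}$ vanishes unless $C=S$. In other words,
\begin{equation}\label{eq:list}
\text{a sublist $S$ of maximal rank is contained in exactly $m(S)$
members of $L_X$.}
\end{equation}
By axiom (5), the same construction applies to $(\mathfrak{M}^*,m^*)$. It
gives a list $L_X^*$, which satisfies the dual of \eqref{eq:list}.

For a basis $B$, consider the lists
$$
\mathcal{B}_B:=\big((B,T)\mid B\subseteq T\in L_X\big),\qquad
\mathcal{B}^*_{B^c}:=\big((B^c,\widetilde{T})\mid
B^c\subseteq\widetilde{T}\in L_X^*\big).
$$
By \eqref{eq:list} and its dual, both have $m(B)$ members. Their unions
over all the bases are denoted by $\mathcal{B}$ and $\mathcal{B}^*$.

We call $T\cap E(B)$ the \emph{type} of $(B,T)$, and
$\widetilde{T}\cap I(B)$ the \emph{type} of $(B^c,\widetilde{T})$. The
\emph{local external activities} $e(B,T)$ and $e^*(B^c,\widetilde{T})$ are
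the cardinalities of these types.

\subsection{Equidistributed matchings}

For $P\subseteq E(B)$ and $Q\subseteq I(B)$, let $a_B(P)$ be the number of
members of $\mathcal{B}_B$ of type $P$, and $a_B^*(Q)$ the number of
members of $\mathcal{B}^*_{B^c}$ of type $Q$.

A bijection $\psi_B:\mathcal{B}_B\to\mathcal{B}^*_{B^c}$ is
\emph{equidistributed} if it shares the pairs of each type $P$ among the
types $Q$ in proportion to the numbers $a_B^*(Q)$. As these numbers add up
to $m(B)$, this means that exactly
\begin{equation}\label{eq:ell}
\ell_B(P,Q):=\frac{a_B(P)\,a_B^*(Q)}{m(B)}
\end{equation}
pairs of type $P$ are sent to pairs of type $Q$. Since \eqref{eq:ell} is
symmetric, $\psi_B^{-1}$ is then equidistributed too. Notice that so far
$\ell_B(P,Q)$ is only known to be a nonnegative rational number.

We can now state the result, which is Theorem 7.2 together with Lemma 7.5
of \cite{DM}.

\begin{Thm}[D'Adderio--Moci]\label{thm:main}
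Let $(\mathfrak{M},m)$ be an arithmetic matroid on a totally ordered list
$X$. Every basis $B$ admits an equidistributed bijection $\psi_B$. For any
choice of these bijections, their union
$\psi:\mathcal{B}\to\mathcal{B}^*$ satisfies
$$
M_X(x,y)=\sum_{(B,T)\in\mathcal{B}}x^{e^*(\psi(B,T))}\,y^{e(B,T)}.
$$
\end{Thm}

A small example may help in reading the proof.

\begin{Ex}
Let the vectors $1,2,3$ be $(1,3),(1,0),(2,0)\in\mathbb{Z}^2$. Then
$m(\{3\})=2$, $m(\{1,2\})=m(X)=3$, $m(\{1,3\})=6$, and the other
multiplicities are $1$, so
$$
M_X(x,y)=x^2+xy+x+2y+4.
$$
With exponents recording the number of copies, we find
$$
L_X=(X^3,\{1,3\}^3),\qquad L_X^*=(X,\{1,2\},\{2\}^4,\{3\}^2).
$$

For $B=\{1,3\}$ we have $E(B)=\{2\}$ and $I(B)=\{1\}$. The types $\{2\}$
and $\emptyset$ occur three times each in $\mathcal{B}_B$, while the types
$\{1\}$ and $\emptyset$ occur twice and four times in
$\mathcal{B}^*_{B^c}$. Hence this basis contributes $xy+x+2y+2$.

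For $B=\{1,2\}$ we have $E(B)=\emptyset$ and $I(B)=\{1,2\}$. The types in
$\mathcal{B}^*_{B^c}$ are $\{1,2\},\emptyset,\emptyset$, and we get the
remaining terms $x^2+2$.
\end{Ex}

\section{The double counting}

We say that a sublist $A$ is \emph{attached} to a basis $B$ if every
vector of $A\triangle B$ is active on $B$, i.e.\ if
$A\setminus B\subseteq E(B)$ and $B\setminus A\subseteq I(B)$. The first
lemma is classical \cite{Cr}, and it does not involve $m$.

\begin{Lem}[Crapo]\label{lem:basis}
Every $A\subseteq X$ is attached to exactly one basis $B$. For this basis,
every vector of $A$ is dependent on $A\cap B$, so that $rk(A)=|A\cap B|$.
\end{Lem}

\begin{proof}
Choose a basis $B$ that minimizes the sum of the elements of
$A\triangle B\subseteq\{1,\dots,n\}$. Let $v\in A\setminus B$, and set
$D:=\{b\in A\cap B\mid b>v\}$. If $D\cup\{v\}$ were independent, we could
complete it to a basis $(B\setminus\{b\})\cup\{v\}$ with
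$b\in B\setminus D$. This exchange would lower the sum: $v$ leaves the
symmetric difference, while $b$ enters it only if $b\in A$, in which case
$b<v$. Hence $v$ is dependent on $D$, so it is both externally active on
$B$ and dependent on $A\cap B$. Since $A^c\triangle B^c=A\triangle B$, the
same argument in the dual shows that the vectors of $B\setminus A$ are
internally active. So $B$ has all the required properties.

Suppose now that $A$ is attached to two distinct bases $B_1,B_2$, and let
$v:=\max(B_1\triangle B_2)$. Then $v$ lies in one of $A\triangle B_1$ and
$A\triangle B_2$, say in the first, so it is active on $B_1$. Passing to
the complements and to the dual if necessary, we may assume
$v\notin B_1$. But then $\{v\}\cup\{b\in B_1\mid b>v\}$ is contained in
$B_2$, hence independent, and $v$ is not active on $B_1$: a contradiction.
\end{proof}

The second lemma contains all the arithmetic.

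\begin{Lem}\label{lem:count}
If $A$ is attached to $B$, then
\begin{equation}\label{eq:count}
\sum_{P\supseteq A\setminus B}\ \sum_{Q\supseteq B\setminus A}
\ell_B(P,Q)=\frac{m(A\cup B)\,m(A\cap B)}{m(B)}=m(A),
\end{equation}
where $P$ and $Q$ run over sublists of $E(B)$ and $I(B)$ respectively.
\end{Lem}

\begin{proof}
Since $A\setminus B\subseteq E(B)$, the type of $(B,T)$ contains
$A\setminus B$ if and only if $T\supseteq A\cup B$. By \eqref{eq:list},
this gives $\sum_{P\supseteq A\setminus B}a_B(P)=m(A\cup B)$. Dually,
$\sum_{Q\supseteq B\setminus A}a_B^*(Q)=m^*(A^c\cup B^c)=m(A\cap B)$.
Multiplying, we get the first equality.

The second one is axiom (3) for $R=A\cap B$, $F=B\setminus A$ and
$T=A\setminus B$. Its hypothesis holds because the vectors of $A$ are
dependent on $R$ by Lemma \ref{lem:basis}, so that
$rk(C)=|C\cap B|=rk(R)+|C\cap F|$ for every $C\in[A\cap B,A\cup B]$.
\end{proof}

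\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The matching.} Fix a basis $B$. For $A=(B\setminus Q)\cup P$,
identity \eqref{eq:count} expresses $\ell_B(P,Q)$ as $m(A)$ minus a
(possibly empty) sum of terms $\ell_B(P',Q')$ with $|P'|+|Q'|>|P|+|Q|$. By
descending induction, all the $\ell_B(P,Q)$ are integers. By
\eqref{eq:ell} they are nonnegative, their sum over $Q$ is $a_B(P)$, and
their sum over $P$ is $a_B^*(Q)$. So we can cut the members of
$\mathcal{B}_B$ of each type $P$, and the members of
$\mathcal{B}^*_{B^c}$ of each type $Q$, into blocks of sizes
$\ell_B(P,Q)$. Matching the two blocks indexed by $(P,Q)$, for every
$(P,Q)$, gives an equidistributed bijection.

\emph{The formula.} Take any equidistributed bijections $\psi_B$. To a
pair $(B,T)\in\mathcal{B}$ of type $P$, whose image has type $Q$, we
associate the interval $[B\setminus Q,B\cup P]$. Every $A$ in this
interval is attached to $B$, so by Lemma \ref{lem:basis} we have
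$|B\setminus A|=rk(X)-rk(A)$ and $|A\setminus B|=|A|-rk(A)$. As $A$ runs
over the interval, $B\setminus A$ and $A\setminus B$ run independently
over the sublists of $Q$ and of $P$. Hence the binomial theorem gives
$$
x^{e^*(\psi(B,T))}y^{e(B,T)}=x^{|Q|}y^{|P|}
=\sum_{A\in[B\setminus Q,\,B\cup P]}(x-1)^{rk(X)-rk(A)}(y-1)^{|A|-rk(A)}.
$$
Now sum over $\mathcal{B}$. A given $A\subseteq X$ occurs only for the one
basis $B$ to which it is attached, and there it occurs precisely when
$P\supseteq A\setminus B$ and $Q\supseteq B\setminus A$. By
\eqref{eq:count} it occurs $m(A)$ times. So the sum is $M_X(x,y)$.
\end{proof}

\begin{Rem}
The equations \eqref{eq:count} form a triangular system, so they determine
the numbers $\ell_B(P,Q)$. This explains the equidistribution: among all
the families of bijections $\mathcal{B}_B\to\mathcal{B}^*_{B^c}$, the
equidistributed ones are exactly those whose intervals cover each sublist
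$A$ with multiplicity $m(A)$. Solving the system by M\"obius inversion,
one finds the alternating sums $\rho$ of \cite[Theorem 4.6]{BM}. Our proof
has no need to solve it.
\end{Rem}

\section{A remark on the axioms}

Axioms (1) and (2) were never used. Axioms (4) and (5) were used only for
$S=X$, in order to define $L_X$ and $L_X^*$, and axiom (3) was used once,
in Lemma \ref{lem:count}. Therefore Theorem \ref{thm:main}, matching
included, holds for every function $m$ with positive integer values that
satisfies axiom (3) and for which the two lists are defined. For the
positivity of the coefficients, it was already known that divisibility is
not needed \cite[Theorem 4.5]{BM}.

\end{document}
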